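\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\induce}[2]{#1\langle #2 \rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\medskip}

\title{Good pairs of branchings in digraphs of independence number at most 2:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Bang-Jensen, Bessy, Havet and Yeo: a 2-arc-strong digraph without three pairwise non-adjacent vertices has a good pair, that is, an in-branching and an out-branching with no common arc. The proof rests on an augmenting-path lemma that completes two suitable arc-disjoint trees to a good pair. It needs no separate treatment of co-bipartite digraphs or of digraphs on at most six vertices.

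\noindent{\bf Keywords:} Arc-disjoint branchings, good pair, independence number, arc-connectivity, augmenting path.
\end{abstract}

\section{Introduction}

In undirected graphs, edge-connectivity $2k$ guarantees $k$ edge-disjoint spanning trees \cite{NW,Tutte}. In digraphs the trees come in two kinds. An {\bf out-tree} is an oriented tree with all arcs directed away from one vertex, its {\bf root}, and an {\bf in-tree} is one with all arcs directed towards the root. Spanning out-trees and in-trees are called {\bf out-branchings} and {\bf in-branchings}. Packing branchings of one kind is well understood through the work of Edmonds \cite{Edmonds} and Lov\'asz \cite{Lovasz}. Mixing the two kinds is harder. A {\bf good pair} $(I,O)$ consists of an in-branching $I$ and an out-branching $O$ that share no arc. Thomassen showed that deciding the existence of a good pair with a common root is NP-complete (see \cite{BJ}), and he proposed that connectivity should nevertheless force one.

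\begin{conjecture}[Thomassen \cite{Thomassen}]
For some integer $C$, all $C$-arc-strong digraphs have a good pair.
\end{conjecture}

One may take $C=2$ for semicomplete digraphs \cite{BJ}, for locally semicomplete digraphs \cite{BJH} and for digraphs on at most nine vertices \cite{Gu}, but not in general \cite{BBHY}. Our subject is the following case, where $\alpha$ denotes the independence number and $\lambda$ the arc-connectivity.

\begin{theorem}[Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY}]\label{thm:main}
Every digraph $D$ with $\alpha(D)\le 2$ and $\lambda(D)\ge 2$ has a good pair.
\end{theorem}

The proof in \cite{BBHY} is the only one we know of. It treats in turn semicomplete digraphs, digraphs of small order and co-bipartite digraphs, checking a number of individual digraphs along the way. It then excludes cliques of order 4, analyses the possible positions of 2-cycles, and ends with an argument on a hamiltonian path.

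In this paper we derive Theorem~\ref{thm:main} from two short lemmas. The main point is that the good pair may be grown from two trees in which one arc is \emph{loose} (Lemma~\ref{lem:seed}). This allows a path of length 2 to do the work of an arc. As a result, one argument excludes both cliques of order 4 and 2-cycles, and the results of \cite{BBHY} on small and co-bipartite digraphs are no longer needed. We quote only the Chen--Manalastas theorem and the Ramsey number $R(3,4)=9$, both of which are also used in \cite{BBHY}.

Several ideas come from earlier work. We follow \cite{BBHY} in extending a good pair from a dominating set and in examining a largest clique, and our last step is a shortened form of the last step there. Lemma~\ref{lem:roots} is essentially a result of \cite[Section~3]{BBHY}; see \cite{BJW} for the full answer with both roots prescribed. We reprove it by deleting a hamiltonian path, much as Bang-Jensen, Bessy and Yeo \cite{BBY} delete a hamiltonian cycle to find non-separating branchings. The closest precursor of Lemma~\ref{lem:seed} is in Gu, Gutin, Li, Shi and Taoqiu \cite[Section~3]{Gu}. They showed, by selecting arcs between strong components, that extension from a dominating set survives the loss of one arc, and they applied this to small digraphs. Our proof of the lemma grows the trees directly, in the spirit of \cite{Lovasz}.

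\section{Notation and preliminaries}

Digraphs are finite and have no loops or parallel arcs, but 2-cycles are allowed. Paths and cycles are directed. For undefined terms see \cite{BJG}. Let $D=(V,A)$ be a digraph. The condition $\lambda(D)\ge2$ means that at least two arcs leave every non-empty proper subset of $V$, or equivalently that $D$ remains strong when any one arc is deleted. We write $\induce{D}{X}$ for the subdigraph induced by $X$.

Two vertices are {\bf adjacent}, or {\bf neighbours}, if some arc joins them, in either direction. A set $X\subseteq V$ is {\bf dominating} if every vertex outside $X$ has a neighbour in $X$. A digraph is {\bf semicomplete} if its vertices are pairwise adjacent. A {\bf clique} is an induced semicomplete subdigraph, which we identify with its vertex set. When $\alpha(D)\le2$, any two non-adjacent vertices form a dominating set, and the non-neighbours of any vertex form a clique.

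A strong component is {\bf initial} if no arc enters it and {\bf terminal} if no arc leaves it. Every vertex is reachable from an initial component, so a digraph has an out-branching exactly when it has only one initial component. The same holds for in-branchings and terminal components. We denote by $\In(D)$ the set of vertices reachable from all vertices, and by $\Out(D)$ the set of vertices that reach all vertices. No arc leaves $\In(D)$, and both sets are non-empty when $D$ is semicomplete.

Reversing all arcs preserves $\alpha$ and $\lambda$ and interchanges in-trees with out-trees. We refer to this as {\bf duality}.

\begin{theorem}[Chen and Manalastas \cite{CM}; see also \cite{Bondy}]\label{thm:CM}
A strong digraph of independence number at most $2$ contains a hamiltonian path.
\end{theorem}

\begin{theorem}[Greenwood and Gleason \cite{GG}]\label{thm:Ramsey}
A digraph of independence number at most $2$ with no clique of order $4$ has at most $8$ vertices.
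\end{theorem}

\section{Good pairs in semicomplete digraphs}

Call a semicomplete digraph {\bf rich} if it has at least four vertices or contains a 2-cycle. A vertex is an {\bf in-root} of a digraph if it is the root of $I$ in some good pair $(I,O)$ of that digraph.

\begin{lemma}\label{lem:roots}
Let $T$ be a rich semicomplete digraph. Then every vertex of $\In(T)$ is an in-root of $T$, except possibly one vertex when $T$ is strong. In particular, $T$ has a good pair.
\end{lemma}

\begin{proof}
Suppose that $r\in\In(T)$ is not an in-root. We show that $T$ is strong and that $r$ is determined by $T$.

Let $P$ be a longest path ending in $r$. It is hamiltonian, for otherwise some vertex outside $P$ has an out-neighbour on $P$ and can be inserted just before the first such out-neighbour. So $P$ is an in-branching rooted at $r$, and hence $T'=T\setminus A(P)$ has at least two initial components. Any two vertices in different initial components are joined by an arc of $P$. The underlying graph of $P$ has no cycle and no vertex of degree 3, so there are exactly two initial components. They are either $\{a\},\{b\}$ for an arc $ab$ of $P$, or $\{a,c\},\{b\}$ for a subpath $(a,b,c)$ of $P$.

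In the second case $T'$ contains $ac$ and $ca$, and $I=P-ab+ac$ is an in-branching rooted at $r$. In $T\setminus A(I)=T'-ac+ab$ the vertex $c$ reaches $a$ and $b$, and therefore all vertices. So $r$ is an in-root, a contradiction.

Hence the first case holds. Let $t$ be the predecessor of $a$ on $P$, if there is one. No arc of $T$ other than $ta$ and $ab$ has its head in $\{a,b\}$. Thus $a$ has an arc to every vertex outside $\{t,a\}$, and $b$ has an arc to every vertex outside $\{a,b\}$. If $t$ does not exist, then no 2-cycle meets $\{a,b\}$, so $T$ has at least four vertices.

Suppose that $b\ne r$, and let $c$ be the successor of $b$ on $P$. Let $P'$ be the path obtained from $P$ by replacing $(a,b,c)$ with the arc $ac$. Let $O$ be the out-branching formed by $ab$ and all arcs leaving $b$. If some vertex $w$ lies outside $\{t,a,b,c\}$, then $(P'+bw,\;O-bw+aw)$ is a good pair. Otherwise $P=(t,a,b,c)$. Then $(P'+bt,\;O-bt+ct)$ is a good pair if $ct$ is an arc, and $(\{ac,bt,tc\},\;P)$ is a good pair if $tc$ is an arc. Each of these makes $r$ an in-root, a contradiction.

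So $b=r$. Then $t$ exists, since otherwise $P=(a,b)$. Now $(t,a,r,t)$ is a cycle, and both $a$ and $r$ have an arc to every vertex outside it. As $r\in\In(T)$, it follows that $T$ is strong. Being rich, $T$ is not just this cycle, so some further arc has its head on the cycle. That head can only be $t$. Therefore $a$ and $r$ are the only vertices of in-degree 1, and $r$ is the head of the only arc between them. This determines $r$.
\end{proof}

\section{Good pairs in digraphs with a dominating core}

Let $I$ be an in-tree and $O$ an out-tree in $D$, arc-disjoint but not necessarily spanning. The {\bf core} of $(I,O)$ is $V(I)\cap V(O)$. An arc of $I$ is {\bf loose} if its head is not in $O$, and an arc of $O$ is {\bf loose} if its tail is not in $I$. We call $(I,O)$ a {\bf seed} if it has at most one loose arc. For instance, a good pair of a subdigraph is a seed without loose arcs.

\begin{lemma}\label{lem:seed}
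If $\lambda(D)\ge2$ and $D$ has a seed whose core is dominating, then $D$ has a good pair.
\end{lemma}

\begin{proof}
Among the seeds with a dominating core, choose $(I,O)$ with $|V(I)|+|V(O)|$ maximum. Every vertex $v$ lies in $I$ or in $O$. Otherwise, taking a neighbour $c$ of $v$ in the core, we could add $vc$ to $I$ or $cv$ to $O$ without creating a loose arc.

Suppose that $(I,O)$ is not a good pair. By duality we may assume that there is a vertex $w\notin V(O)$ such that the loose arc, if there is one, belongs to $I$ and has head $w$. Since $\lambda(D)\ge2$, there is a path $R$ from $V(O)$ to $w$ that avoids the loose arc. We take $R$ with only its first vertex in $O$, so that $O\cup R$ is an out-tree.

All arcs of $R$ have their heads outside $O$. Any of them that belonged to $I$ would be loose, so none does, and $I$ is arc-disjoint from $O\cup R$. In the pair $(I,O\cup R)$ the old loose arc is no longer loose, since its head is $w$. Every vertex of $R$ except the first is outside $O$ and hence in $I$, so only the first arc of $R$ can be loose. Thus $(I,O\cup R)$ is a larger seed with a dominating core, a contradiction.
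\end{proof}

\section{Good pairs in 2-arc-strong digraphs with $\alpha(D)\le 2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $D=(V,A)$ satisfies $\alpha(D)\le2\le\lambda(D)$ and has no good pair. By Lemma~\ref{lem:seed}, no seed has a dominating core.

\medskip
\noindent{\bf Case 1:} \emph{$D$ contains a rich clique.}

\smallskip
Let $Q$ be a rich clique of maximum order. Below, in-root means in-root of $Q$. By Lemma~\ref{lem:roots}, $Q$ has a good pair, so $Q\neq V$. For any $w\notin Q$, the set $Q\cup\{w\}$ is not a clique and is therefore dominating. So it is not the core of a seed.

\begin{claim}\label{cl:path}
Let $L$ be a path of length $1$ or $2$ from $r\in Q$ to a vertex $w$, with no vertex but $r$ in $Q$.
\begin{itemize}
\item[(a)] The vertex $w$ has no out-neighbour in $Q$.
\item[(b)] If $qw$ is an arc with $q\in Q$ that is not on $L$, then neither $r$ nor $q$ is an in-root.
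\end{itemize}
\end{claim}

\begin{subproof}
If (a) fails, take a good pair $(I,O)$ of $Q$, add $L$ to $O$, and add an arc from $w$ to $Q$ to $I$. If (b) fails, take a good pair $(I,O)$ of $Q$ with $I$ rooted at $r$ or at $q$. Of the two paths $L$ and $(q,w)$, add one that starts at this root to $I$, so that $w$ becomes the new root, and add the other to $O$.

In both cases the core of the new pair is $Q\cup\{w\}$. There is no loose arc if $L$ has length 1, and exactly one if $L$ has length 2. So the pair is a seed, a contradiction.
\end{subproof}

\begin{claim}\label{cl:one}
If $w\notin Q$ has an in-neighbour in $\In(Q)$ or an out-neighbour in $\Out(Q)$, then $w$ has exactly one neighbour in $Q$.
\end{claim}

\begin{subproof}
By duality we may assume that $rw$ is an arc with $r\in\In(Q)$. Suppose that $w$ has a second neighbour $q$ in $Q$. By Claim~\ref{cl:path} with $L=(r,w)$, the arc between them is $qw$, and neither $r$ nor $q$ is an in-root. As $r$ is not an in-root, Lemma~\ref{lem:roots} says that $Q$ is strong and that all its other vertices are in-roots, a contradiction.
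\end{subproof}

Let $rx$ and $r'x'$ be two arcs of $D$ leaving $\In(Q)$, where possibly $r=r'$. Their heads lie outside $Q$. By Claim~\ref{cl:one}, each of $x,x'$ has exactly one neighbour in $Q$; in particular $x\ne x'$.

Suppose that $|Q|\ge3$. Then $x$ and $x'$ have a common non-neighbour in $Q$, so they are adjacent, and by symmetry we may assume that $xx'\in A$. By Claim~\ref{cl:path}(b) with $L=(r,x,x')$ and $q=r'$, neither $r$ nor $r'$ is an in-root. Hence $r=r'$ and $Q$ is strong, by Lemma~\ref{lem:roots}. Claim~\ref{cl:one} now shows that every vertex outside $Q$ has at most one neighbour in $Q$. Any two such vertices thus have a common non-neighbour, so $V\setminus Q$ is a clique and $\{r,x'\}$ is dominating. But the paths $I=(r,x,x')$ and $O=(r,x')$ form a seed with core $\{r,x'\}$, a contradiction.

So $Q$ is a 2-cycle $(r,q,r)$, and $r$ is an in-root. Let $z_1,z_2$ be two out-neighbours of $x$. They lie outside $Q$ by Claim~\ref{cl:path}(a), and they have no neighbour in $Q$ by Claim~\ref{cl:path} with $L=(r,x,z_i)$. Let $y\ne q$ be an in-neighbour of $r$. Then $y\notin\{x,z_1,z_2\}$, since these three vertices have no out-neighbour in $Q$. By Claim~\ref{cl:one}, neither $x$ nor $y$ is adjacent to $q$. So $x,y,z_1,z_2$ are four non-neighbours of $q$. They form a clique, contrary to the choice of $Q$.

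\medskip
\noindent{\bf Case 2:} \emph{$D$ has no $2$-cycle and no clique of order $4$.}

\smallskip
By Theorems~\ref{thm:CM} and~\ref{thm:Ramsey}, $D$ has a hamiltonian path $P$ and $|V|\le8$. Since $P$ is both an in-branching and an out-branching, $D'=D\setminus A(P)$ contains neither. So $D'$ has at least two initial and at least two terminal components. All in- and out-degrees in $D'$ are positive, so each of these components contains a cycle and has at least three vertices. As $|V|\le8$, there are just two such components, each both initial and terminal. Their vertex sets $V_1,V_2$ therefore partition $V$.

Let $u_i$ be the first vertex of $V_i$ on $P$, and let $w_i\in V_i$ be an out-neighbour of $u_i$ in $D'$. Then $w_i$ comes later than $u_i$ on $P$; in particular $u_i$ has a successor $u_i^+$ on $P$. Suppose that $u_i^+\in V_{3-i}$ for some $i$. Then $I=P-u_iu_i^++u_iw_i$ is an in-branching. Let $O$ consist of an out-branching of $\induce{D'}{V_i}$ rooted at $w_i$, the arc $u_iu_i^+$, and an out-branching of $\induce{D'}{V_{3-i}}$ rooted at $u_i^+$. No arc of $O$ enters $w_i$, so $(I,O)$ is a good pair, a contradiction.

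Hence, for $i=1,2$, the digraph $\induce{D}{V_i}$ contains the arc $u_iu_i^+$ of $P$ as well as at least $|V_i|$ arcs of $D'$. As there are no 2-cycles, this forces $|V_i|\ge4$, and so $|V_1|=|V_2|=4$. We may assume that $P$ starts at $u_1$. Then $u_1$ has in-degree at least 2 in $D'$, so $\induce{D'}{V_1}$ has at least five arcs and $\induce{D}{V_1}$ has at least six. Thus $V_1$ is a clique of order 4, a contradiction.
\end{proof}

\section{Remarks and open problems}

Lemma~\ref{lem:seed} makes no assumption on the independence number. It may therefore help with the following question from \cite{BBHY}, which to our knowledge is open. Independence number 4 is known not to suffice \cite{BBHY}.

\begin{problem}[\cite{BBHY}]
Must a 2-arc-strong digraph of independence number 3 have a good pair?
\end{problem}

The proof above uses the freedom to move the roots, in Claim~\ref{cl:path}(b) and again in Case~2. It does not settle the following rooted version of Theorem~\ref{thm:main}.

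\begin{conjecture}[\cite{BBHY}]
If $\alpha(D)=2\le\lambda(D)$, then each vertex of $D$ is the common root of the two branchings in some good pair.
\end{conjecture}

\end{document}
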